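\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\I}{\mathrm i}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\La}[1]{(\!(#1)\!)}
\newcommand{\pa}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\End}{End}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

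\title{Real Nullstellensatz for Lie algebras with\\ Levi factors of compact or $\lie{sl}_2$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lie g$ be a finite-dimensional real Lie algebra, with arbitrary radical, whose Levi factor has no noncompact simple ideal of dimension $8$ or more. We show that a proper ideal of its universal enveloping $^*$-algebra is real if and only if it is the kernel of a formal arc, that is, of a $^*$-algebra morphism to Laurent series of matrices over a Weyl algebra. The bound $8$ is optimal. The formal parameter is needed too: every compact semisimple Lie algebra of rank at least $2$ has a proper real ideal on which no nonzero $^*$-representation vanishes. For Lie algebras with compact Levi factor we determine exactly when ordinary $^*$-representations suffice. They also suffice for the Poincar\'e algebra.
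\end{abstract}

\tableofcontents

\section{Introduction}

By the real Nullstellensatz \cite{Ri}, the real ideals of $\RR[x_1,\dots,x_d]$ can be described in either of two ways:
\begin{enumerate}
\item as intersections of kernels of evaluations at points of $\RR^d$;
\item as intersections of kernels of formal arcs, i.e.\ of morphisms to the field $\RR\La t$ of Laurent series.
\end{enumerate}
For polynomials the second description adds nothing to the first. We will see that for enveloping algebras it survives in cases where the first one fails.

In noncommutative real algebraic geometry the role of points is usually played by $^*$-representations. Two-sided real Nullstellens\"atze are available for finite-dimensional representations \cite{PS} and for matrix polynomials \cite{Ci}, while the free $^*$-algebra has real ideals that are not kernels of $^*$-representations \cite{CHMN}. The study of the universal enveloping $^*$-algebra $\U^*(\lie g)$ of a real Lie algebra from this angle is due to Schmitt and Sch\"otz. For $2$-step nilpotent $\lie g$ they identified the real ideals with the common kernels of filtered $^*$-algebra morphisms to the Weyl algebras $\W_d$ \cite{SS1}. They recently treated all nilpotent $\lie g$, with irreducible integrable $^*$-representations as points \cite{SS2}. There they also point out that it is largely open which formally real $^*$-algebras have a faithful $^*$-representation.

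We drop every assumption on the radical of $\lie g$, and we take as points the $^*$-algebra morphisms
\[
 \U^*(\lie g)\longrightarrow M_n(\W_d)\La t ,
\]
which we call \emph{arcs}. The points of \cite{SS1} are arcs with $n=1$ that do not depend on $t$. Every arc acts on Laurent series of Schwartz functions, so it gives a formal representation of the kind used in deformation quantization \cite{BW}. Our main result is Theorem~\ref{thm:arc}:

\begin{quote}
If every noncompact simple ideal of $\lie g/\rad\lie g$ is $\lie{sl}_2(\RR)$ or $\lie{sl}_2(\CC)$, then a proper ideal of $\U^*(\lie g)$ is real if and only if it is the kernel of an arc.
\end{quote}

This covers all solvable and all compact Lie algebras, the Euclidean and Galilei algebras, the Poincar\'e algebra $\lie{so}(3,1)\ltimes\RR^4$, and direct sums of these. Arcs cannot be replaced here by any class of $^*$-representations on complex pre-Hilbert spaces, integrable or not (Proposition~\ref{prop:norep}). Ordinary $^*$-representations do suffice if $\lie g/\rad\lie g$ embeds into $\lie{sl}_2(\RR)^k\oplus\lie{sl}_2(\CC)$ (Theorem~\ref{thm:rep}). For a compact Levi factor they therefore suffice exactly if that factor is $0$ or $\lie{su}(2)$. Unlike \cite{SS1,SS2}, we do not claim that these representations are integrable.

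One would like the description by arcs to hold for every Lie algebra, but this is false. Our hypothesis says that the noncompact simple ideals have dimension less than $8$, and Proposition~\ref{prop:noarc} gives a counterexample with the $8$-dimensional Levi factor $\lie{su}(2,1)$. We do not classify the Lie algebras outside our hypothesis for which the description remains true.

Section~\ref{sec:prelim} collects the definitions and some tools. Section~\ref{sec:main} contains the two theorems and their common proof. The radical is removed by a version with involution of the classical reduction along abelian and Heisenberg ideals \cite{Di}, which in the nilpotent case also underlies \cite{SS2}. What remains is a semisimple Lie algebra over a function field, and most of the work concerns that case. The counterexamples are in Section~\ref{sec:examples}.

\section{Notation and preliminaries}\label{sec:prelim}

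\subsection{Formally real \texorpdfstring{$^*$}{*}-algebras}

All $^*$-algebras are complex and unital, morphisms preserve the unit, and Lie algebras are finite-dimensional over their ground field. A two-sided ideal $I$ of a $^*$-algebra $\A$ is \emph{real} if $\sum_j a_j^*a_j\in I$ implies $a_j\in I$ for all $j$. Such an ideal is stable under the involution. We call $\A$ \emph{formally real} if $\{0\}$ is real, and write $\Sigma(\A)$ for the set of finite sums $\sum_j a_j^*a_j$. The $^*$-algebra $\U^*(\lie g)$ is the enveloping algebra of $\lie g\otimes\CC$, with $x^*=-x$ for $x\in\lie g$.

The first lemma is also proved in \cite{SS2}.

\begin{lemma}\label{lem:primes}
A nonzero Noetherian formally real $^*$-algebra has finitely many real prime ideals whose intersection is zero.
\end{lemma}
\begin{proof}
Nilpotent hermitian elements vanish, so the algebra is semiprime and its minimal primes $I_1,\dots,I_m$ intersect to zero. With $J=\bigcap_{j\ne k}I_j$ we have $I_k=\{a\mid aJ=0\}$. If $\sum_j a_j^*a_j\in I_k$ and $b\in J$, then $\sum_j(a_jb)^*(a_jb)=0$. Hence all $a_j$ lie in $I_k$.
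\end{proof}

\begin{lemma}\label{lem:ore}
Let $\A$ be prime and formally real. Let $C$ be a commutative subring of hermitian elements such that $\ad f$ is locally nilpotent for every $f\in C$. Then $C\setminus\{0\}$ is an Ore set of regular elements, and the localization is a formally real $^*$-algebra.
\end{lemma}
\begin{proof}
Let $0\neq f\in C$. For $a\in\A$ and $n\in\NN$ we have $f^Na\in\A f^n$ and $af^N\in f^n\A$ if $N$ is large. This gives the Ore conditions, and shows that $J=\{a\mid f^na=0\text{ for some }n\}$ is an ideal. By formal reality $f^{2n}a=0$ implies $f^na=0$. Thus $fJ=0$, and $J=0$ because $\A$ is prime. Applying the involution gives regularity on the other side. Formal reality of the localization follows by clearing a common right denominator.
\end{proof}

\subsection{Arcs and local representations}

The Weyl algebra $\W_d$ has hermitian generators $P_1,\dots,P_d,Q_1,\dots,Q_d$, whose only nonzero commutators are $[P_j,Q_j]=-\I$. We write $\mathcal D_{n,d}$ for the $^*$-algebra of germs at $0\in\RR^d$ of differential operators with real analytic $M_n(\CC)$-valued coefficients, with the formal adjoint as involution. It contains $M_n(\W_d)$, the $Q_j$ being the coordinates.

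\begin{definition}
An \emph{arc} of a $^*$-algebra $\A$ is a $^*$-algebra morphism $\A\to M_n(\W_d)\La t$, where $n\in\NN$, $d\in\NN_0$, and $t$ is central and hermitian. A \emph{local representation} of $\A$ is a $^*$-algebra morphism $\A\to\mathcal D_{n,d}$.
\end{definition}

The kernel of a $^*$-representation on a pre-Hilbert space is real. So $M_n(\W_d)$ is formally real by the Schr\"odinger representation. Looking at lowest order terms shows the same for $M_n(\W_d)\La t$. Hence kernels of arcs are real.

Under a local representation of $\U^*(\lie g)$, the images of a basis of $\lie g$ are defined on a common ball. They give a $^*$-representation on the $\CC^n$-valued test functions on that ball. It has the same kernel, by the identity theorem.

\subsection{Ordered fields}

We use the basic theory of ordered fields as in \cite{Pr}. In particular, a proper preordering is the intersection of the orderings containing it, the space of orderings is compact, and Tarski's principle transfers first-order statements between real closed fields. An element of an ordered field is called \emph{infinite} if it is greater than every integer. We order $\RR\La t$ by the sign of the lowest coefficient.

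\begin{lemma}\label{lem:curve}
Let $K$ be an ordered field that is finitely generated over $\RR$.
\begin{enumerate}
\item Given infinite $\lambda_1,\dots,\lambda_r\in K$, there is an $\RR$-embedding $K\to\RR\La{t^2}$ under which they remain infinite.
\item If $C\subseteq K$ is a finitely generated $\RR$-subalgebra and $\lambda\in C$ is infinite, then every sufficiently large integer is the image of $\lambda$ under a morphism $C\to\RR$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part we may assume that the $\lambda_j$ are squares. Take a smooth projective model of $K$ on which they are morphisms to $\mathbb P^1$. The convex hull of $\RR$ in $K$ is a valuation ring with residue field $\RR$. Its center is a real point at which all $1/\lambda_j$ vanish. The local ring of this point embeds into $\RR[[y_1,\dots,y_m]]$, where the $y_k$ are local coordinates. Substitute algebraically independent elements of $t^2\RR[[t^2]]$ for the $y_k$. This is injective on the local ring, because $K$ is algebraic over $\RR(y_1,\dots,y_m)$. It sends each $\lambda_j$ to a square with a pole.

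For the second part, the set of values of $\lambda$ is semialgebraic, and it is unbounded above by Tarski's principle.
\end{proof}

\section{The real Nullstellensatz}\label{sec:main}

Throughout this section $\lie g$ is a real Lie algebra and $\lie m=\lie g/\rad\lie g$.

\begin{theorem}\label{thm:arc}
Assume that every noncompact simple ideal of $\lie m$ is isomorphic to $\lie{sl}_2(\RR)$ or $\lie{sl}_2(\CC)$. For a proper ideal $I$ of $\U^*(\lie g)$ the following are equivalent:
\begin{enumerate}
\item $I$ is real.
\item $I$ is an intersection of kernels of arcs.
\item $I$ is the kernel of a single arc.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rep}
Assume that $\lie m$ embeds into $\lie{sl}_2(\RR)^k\oplus\lie{sl}_2(\CC)$ for some $k$. For a proper ideal $I$ of $\U^*(\lie g)$ the following are equivalent:
\begin{enumerate}
\item $I$ is real.
\item $I$ is an intersection of kernels of local representations.
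\item $I$ is the kernel of a $^*$-representation on a pre-Hilbert space.
\end{enumerate}
\end{theorem}

\noindent\textsc{Start of Proof:} Section~\ref{sec:prelim} gives $3\Rightarrow2\Rightarrow1$ in Theorem~\ref{thm:arc} and, by taking direct sums, $2\Rightarrow3\Rightarrow1$ in Theorem~\ref{thm:rep}. The two remaining implications are proved together, by an induction that ends in Section~\ref{sec:completion}. From now on we assume the hypothesis of Theorem~\ref{thm:arc}, which follows from that of Theorem~\ref{thm:rep}.

\subsection{Removing the radical}

The induction enlarges the field of scalars, so we need a more flexible setting.

\begin{definition}
A triple $(\A,K,\lie h)$ is \emph{admissible} if
\begin{itemize}
\item $\A$ is a nonzero formally real $^*$-algebra;
\item $K$ is a central subfield of hermitian elements, finitely generated over $\RR$;
\item $\lie h\supseteq\I K$ is a $K$-Lie algebra of antihermitian elements that generates $\A$ as a ring;
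\item $\lie h/\rad\lie h$ embeds into $\lie m\otimes K$.
\end{itemize}
We consider two properties of such a triple:
\begin{itemize}
\item[\textup{(A)}] Every finitely generated $^*$-subalgebra $\B$ of $\A$ has an injective arc.
\item[\textup{(L)}] For every such $\B$ and every $0\ne b\in\B$ there is a local representation $\Phi$ of $\B$ with $\Phi(b)\ne0$ and $\Phi(\B\cap K)\subseteq\RR$.
\end{itemize}
Here $\B$ is finitely generated over $\CC$, not over $K$.
\end{definition}

By Levi's theorem, the condition on $\lie h/\rad\lie h$ passes to subalgebras, quotients, central extensions and scalar extensions.

\begin{proposition}\label{prop:abelian}
Let $(\A,K,\lie h)$ be admissible with $\A$ prime, and let $\lie a\supsetneq\I K$ be an abelian ideal of $\lie h$. Then there is an admissible triple $(\A',L,\lie h')$ with $\dim_L\lie h'<\dim_K\lie h$ such that each of \textup{(A)} and \textup{(L)} passes from $\A'$ to $\A$.
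\end{proposition}
\begin{proof}
The ring $C$ generated by $\I\lie a$ is commutative and satisfies $[\lie h,C]\subseteq C$, so Lemma~\ref{lem:ore} applies. Let $L$ be its field of fractions and $\A_L$ the localization. Every $x\in\lie h$ acts on $L$ by the derivation $x(f)=[x,f]$. Define
\[
 \sigma\colon L\otimes_K\lie h\to\A_L,\qquad \sigma(f\otimes x)=\tfrac12(fx+xf)=fx+\tfrac12x(f).
\]
Its values are antihermitian, and a direct computation gives
\begin{equation}\label{eq:algebroid}
 [\sigma(f\otimes x),\sigma(g\otimes y)]=\sigma\bigl(fg\otimes[x,y]+f\,x(g)\otimes y-g\,y(f)\otimes x\bigr).
\end{equation}
Let $\lie c$ consist of the tensors $\sum_k f_k\otimes x_k$ for which the derivation $\sum_k f_kx_k(\cdot)$ of $L$ is zero. Equivalently, their images under $\sigma$ commute with $L$. For two such tensors the last two terms of \eqref{eq:algebroid} contribute nothing. So $\lie c$ is an $L$-subalgebra of $L\otimes\lie h$, and $\sigma|_{\lie c}$ is an $L$-linear Lie algebra morphism. Put $\lie h'=\sigma(\lie c)$, and let $\A'$ be the ring it generates. Then $(\A',L,\lie h')$ is admissible. The dimension has dropped because $\sigma$ maps $L\otimes\lie a\subseteq\lie c$ onto $\I L$.

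The derivations of $L$ induced by the image of $\sigma$ form a finite-dimensional $L$-vector space. Choose $D_1,\dots,D_m$ in this image and $q_1,\dots,q_m\in L$ such that the $D_j$ induce a basis of that space and $[D_j,q_k]=\delta_{jk}$. Then $\A'$ and the $D_j$ generate $\A_L$. Moreover $[D_j,\lie h']\subseteq\lie h'$, and $[D_j,D_k]\in\lie h'$ because this element commutes with $q_1,\dots,q_m$.

Every finite subset of $L$ lies in a finitely generated $\RR$-subalgebra that is stable under all $\ad D_j$. Indeed, let $L=K(f_1,\dots,f_s)$. Write the given elements and all $[D_j,f_k]$ as quotients of polynomials in the $f_k$ with a common denominator $g$. Then adjoin to $\RR$ the $f_k$, the element $1/g$, and the coefficients of these polynomials.

Now let $\B\subseteq\A$ be finitely generated, and let $y_1,\dots,y_r$ be a basis of $\lie h'$. Choose a stable subalgebra $C_0\subseteq L$ as above, so large that all $[D_j,y_l]$ and $[D_j,D_k]$ lie in $\sum_l C_0y_l$, and that $\B\subseteq\B_m$. Here $\B_j$ denotes the $^*$-algebra generated by $C_0$, the $y_l$, and $D_1,\dots,D_j$. The derivation $\delta=\ad D_j$ preserves $\B_{j-1}$ and commutes with the involution. Since $q_j$ commutes with $\B_{j-1}$, taking commutators with it shows that
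\[
 \B_j=\bigoplus\nolimits_{k\ge0}\B_{j-1}D_j^k\qquad\text{and}\qquad \B_m\cap K\subseteq\B_0 .
\]

Given an arc $\Phi$ of $\B_{j-1}$, take a new pair of Weyl generators $P,Q$ and put
\begin{equation}\label{eq:taylor}
 \Psi(b)=\sum_{k\ge0}\frac{(t^NQ)^k}{k!}\,\Phi(\delta^kb)\quad(b\in\B_{j-1}),\qquad \Psi(D_j)=\I t^{-N}P .
\end{equation}
The derivation $\delta$ increases the word length in finitely many generators by at most a constant. So the pole order of $\Phi(\delta^kb)$ grows at most linearly in $k$, with a slope independent of $b$, and the series converges for a suitable $N$. The map $\Psi$ is a $^*$-algebra morphism on $\B_{j-1}$ and $[\Psi(D_j),\Psi(b)]=\Psi(\delta b)$. Hence it extends to an arc of $\B_j$. If $\Psi(\sum_kb_kD_j^k)=0$, then the coefficients of $Q^0P^k$ show that $\Phi(b_k)=0$ for all $k$. Starting from an injective arc of $\B_0\subseteq\A'$, we obtain (A).

For (L), expand the given element in ordered monomials in the $D_j$. Start from a local representation of $\B_0$ that maps $\B_0\cap L$ to $\RR$ and does not kill one of the coefficients. Then use \eqref{eq:taylor} with $t=1$. Only convergence needs to be checked. Suppose that $\Phi$ maps $C_0$ to scalar analytic functions. The images under $\Psi$ of the generators of $C_0$ solve a polynomial differential equation in $Q$ with analytic initial values, so they are again scalar analytic functions. The images of $y_1,\dots,y_r,D_1,\dots,D_{j-1}$ arise from their images under $\Phi$ by the fundamental matrix of a linear differential equation with analytic coefficients. So $\Psi$ is a local representation. It agrees with $\Phi$ on $\B_0\cap K$, where $\delta$ vanishes.
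\end{proof}

\begin{proposition}\label{prop:heis}
Let $(\A,K,\lie h)$ be admissible. Assume that $\rad\lie h\ne\I K$, and that no abelian ideal strictly contains $\I K$. Then $\A\cong\A'\otimes\W_m$ for an admissible triple $(\A',K,\lie h')$ with $\dim\lie h'<\dim\lie h$. In particular, each of \textup{(A)} and \textup{(L)} passes from $\A'$ to $\A$.
\end{proposition}
\begin{proof}
Let $\lie n$ be the preimage of a nonzero abelian ideal of $\lie h/\I K$. Its center is an abelian ideal of $\lie h$, so it equals $\I K$. Thus $\lie n$ is a Heisenberg algebra, and a symplectic basis generates a copy of $\W_m$ in $\A$.

For $x\in\lie h$, the derivation $\ad x$ of $\lie n$ kills the center. It is therefore induced by an antihermitian element $\theta(x)\in K\W_m$ of degree at most $2$, which we choose $K$-linearly in $x$. Then $x'=x-\theta(x)$ commutes with $\W_m$, and
\[
 [x',y']=[x,y]-[\theta(x),\theta(y)]\in[x,y]'+\I K .
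\]
Hence $\lie h'=\{x'\mid x\in\lie h\}+\I K$ is a Lie algebra, and $\lie h'/\I K$ is a quotient of $\lie h/\lie n$. Let $\A'$ be the ring generated by $\lie h'$. Multiplication $\A'\otimes\W_m\to\A$ is surjective. It is injective because $\W_m$ is central simple.
\end{proof}

\subsection{Positive traces}

Let $\lie s$ be a semisimple Lie algebra over a formally real field $K\supseteq\RR$. We call $\lie s$ \emph{compact} at an ordering of $K$ if its Killing form is negative definite there.

Consider the enveloping algebra of $\lie s\otimes K[\I]$ with its involution. Let $\U_\chi$ be its quotient by a $^*$-preserving central character $\chi$ with values in $K[\I]$. Under $\ad\lie s$ this algebra is a sum of finite-dimensional simple modules, with invariants $K[\I]$. The projection $\tr\colon\U_\chi\to K[\I]$ onto the invariants is a trace, and it vanishes on every proper ideal. Hence
\[
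 \lie r=\{a\mid\tr(\U_\chi a)=0\}
\]
is the largest proper ideal of $\U_\chi$. Its formation commutes with extensions of $K$.

\begin{lemma}\label{lem:average}
Let $\A$ be a formally real $^*$-algebra that contains $K$ as a central subfield of hermitian elements, and let $\Phi\colon\U_\chi\to\A$ be a $K$-linear $^*$-algebra morphism. Assume that $\lie s$ is compact at every ordering containing $T=K\cap\Sigma(\A)$. Then $\tr(a^*a)\in T$ for all $a$, and $\ker\Phi=\lie r$.
\end{lemma}
\begin{proof}
As $T$ is central, $T\,\Sigma(\A)\subseteq\Sigma(\A)$, and $T$ is a proper preordering. Let $b_1,\dots,b_m$ be a basis of the $\ad\lie s$-module generated by $a$ over $K[\I]$. Write the invariant component of $a^*\otimes a$ as $\sum\omega_{jk}b_j^*\otimes b_k$. The matrix $\omega$ is hermitian, and $\tr(a^*a)=\sum\omega_{jk}b_j^*b_k$.

For a compact semisimple Lie algebra over $\RR$ and a cyclic vector $a$ of a finite-dimensional module, this component is the group average of $(ga)^*\otimes ga$, so it is positive definite. By Tarski's principle, $\omega$ is positive definite at every ordering containing $T$. After a change of basis we thus have
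\[
 \tr(a^*a)=\sum\nolimits_j d_j\,b_j^*b_j\qquad\text{with }d_j\in T\setminus\{0\}.
\]
Applying $\Phi$ gives $\tr(a^*a)\in T$. If $a\in\lie r$, it gives $\Phi(b_j)=0$ for all $j$, so $\Phi(a)=0$.
\end{proof}

Now let $\lie k$ be a compact semisimple real Lie algebra. Let $\Delta$ be its root system, $W$ its Weyl group, and $\lie t^*$ the real span of $\Delta$. We write $\alpha_j$ for the simple roots and $\omega_j$ for the fundamental weights, and put $\rho=\sum_j\omega_j$. The center $Z$ of the enveloping algebra is identified with the $W$-invariant polynomials on $\lie t^*$. We normalize this so that $z$ acts by $z(\lambda)$ on modules of highest weight $\lambda-\rho$, and we call $\lambda$ the \emph{infinitesimal character}. The corresponding trace is denoted by $\tr_\lambda$.

\begin{proposition}\label{prop:quant}
Let $R\supseteq\RR$ be real closed and $\lambda\in\lie t^*\otimes R[\I]$. Assume that $\tr_\lambda(a^*a)\ge0$ for all $a\in\U^*(\lie k)\otimes_\RR R$. Then, after conjugating $\lambda$ by $W$, every $\pa\lambda{\alpha_j}$ is either a positive integer or an infinite element of $R$.
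\end{proposition}
\begin{proof}
Let $V$ be a finite-dimensional unitary module with weight multiplicities $m(\nu)$. Composing $\tr_\lambda\otimes\operatorname{Tr}_V$ with the coproduct gives a positive functional $\varphi$ on $Z$. With $\Pi(\lambda)=\prod_{\alpha>0}\pa\lambda\alpha$ we have
\begin{equation}\label{eq:weyl}
 \Pi(\lambda)\,\varphi(z)=\sum\nolimits_\nu m(\nu)\,(\Pi z)(\lambda+\nu).
\end{equation}
Indeed, for integral $\lambda$ deep in the dominant chamber, $\tr_\lambda$ is the normalized trace of an irreducible module. There \eqref{eq:weyl} follows from the decomposition of its tensor product with $V$ and Weyl's dimension formula. Both sides are polynomial in $\lambda$.

Let $\Delta_0$ consist of the roots with $\pa\lambda\alpha=0$. Let $W_0$ be its Weyl group, which is the stabilizer of $\lambda$. Let $\partial$ be the product of the directional derivatives along the positive roots in $\Delta_0$. The order of $\partial$ equals the vanishing order of $\Pi$ at $\lambda$, and $(\partial\Pi)(\lambda)\ne0$. Differentiating \eqref{eq:weyl} gives
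\begin{equation}\label{eq:weyl2}
 (\partial\Pi)(\lambda)\,\varphi(z)=\sum\nolimits_\nu m(\nu)\,\partial(\Pi z)(\lambda+\nu).
\end{equation}
So the quotient of $Z$ by the null ideal of $\varphi$ is finite-dimensional. It is also commutative and formally real. Therefore $\varphi$ is a combination of characters with positive coefficients.

Let $\Delta_\lambda$ consist of the roots with $\pa\lambda\alpha\in\ZZ$. Its Weyl group $W_\lambda$ is the set of $w\in W$ for which $w\lambda-\lambda$ lies in the root lattice \cite[Thm.~3.4]{Hu}. Choose a positive system $\Delta_\lambda^+$ for which $\lambda$ is dominant, and let $\mathcal C\subseteq\lie t^*$ be its open chamber. For an integral weight $\mu\in\mathcal C$, the point $\lambda+\mu$ is regular. Take $V$ irreducible with extreme weight $\mu$.

We argue as in Jantzen's translation principle \cite[Sec.~7.5]{Hu}. Suppose that $\lambda+\nu=w(\lambda+\mu)$ for a weight $\nu$ of $V$. Then $w\in W_\lambda$, and $\beta=\lambda-w^{-1}\lambda$ is a sum of roots from $\Delta_\lambda^+$. Since $|\mu|\ge|\nu|=|\mu+\beta|$, we get $\beta=0$. Thus $w\in W_0$ and $\nu=w\mu$.

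Consequently the orbit of $\lambda+\mu$ contributes $|W_0|\,\partial(\Pi z)(\lambda+\mu)$ to \eqref{eq:weyl2}. An invariant polynomial can have any prescribed finite jet at this regular point while vanishing to high order at the other orbits involved. As $\varphi$ is a positive combination of characters, $\partial$ must have order zero. So $\lambda$ is regular, and
\begin{equation}\label{eq:sign}
 \frac{\Pi(\lambda+\mu)}{\Pi(\lambda)}=\prod_{\alpha>0}\Bigl(1+\frac{\pa\mu\alpha}{\pa\lambda\alpha}\Bigr)>0\qquad\text{for all integral }\mu\in\mathcal C .
\end{equation}
These $\mu$ are Zariski dense, so this polynomial in $\mu$ has coefficients in $R$. Unique factorization gives $\pa\lambda\alpha\in R$ for all $\alpha$.

Let $\Delta_f\supseteq\Delta_\lambda$ consist of the roots for which $|\pa\lambda\alpha|$ is not infinite, and suppose that $\Delta_f\ne\Delta_\lambda$. The difference is $W_\lambda$-invariant, so the wall of one of its roots meets $\mathcal C$. Hence $\Pi_f(\mu)=\prod_{0<\alpha\in\Delta_f}\pa\mu\alpha$ takes both signs on $\mathcal C$. Choose an integral $\mu\in\mathcal C$ with $\Pi_f(\mu)\Pi_f(\lambda)<0$. The factors of \eqref{eq:sign} with $\alpha\notin\Delta_f$ are always positive, so a large integer multiple of $\mu$ violates \eqref{eq:sign}. Thus $\Delta_f=\Delta_\lambda$, and the dominant conjugate of $\lambda$ has the required form.
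\end{proof}

\subsection{Arcs from infinitesimal characters}

The next construction is a formal version of the Holstein--Primakoff realization \cite{HP}. We realize a generalized Verma module by differential operators, as in \cite{Co}. We then make it unitary with the square root of its Gram operator, as in the $K$-matrix method \cite{Ro}. What has to be shown is that all Laurent coefficients stay in $M_n(\W_d)$, although the coordinates of $\lambda$ may have different pole orders.

\begin{proposition}\label{prop:hp}
Let $\lambda\in\lie t^*\otimes\RR\La{t^2}$, and assume that each $\lambda_j=\pa\lambda{\alpha_j}$ is a positive integer or infinite. Then $\U^*(\lie k)$ has an arc with infinitesimal character $\lambda$. If all $\lambda_j$ are infinite, one can take $n=1$.
\end{proposition}
\begin{proof}
Let $J$ be the set of $j$ for which $\lambda_j$ is infinite. Write $\lie k\otimes\CC=\lie n^-\oplus\lie l\oplus\lie n$, where the Levi subalgebra $\lie l$ has the simple roots $\alpha_j$, $j\notin J$. Then $\mu=\sum_{j\in J}(\lambda_j-1)\omega_j$ is a character of $\lie l$. Let $V$ be the irreducible unitary $\lie l$-module of highest weight $\lambda-\rho-\mu$, and put $n=\dim V$. Let $M$ be the module over $\CC\La t$ induced from the $(\lie l\oplus\lie n)$-module $V\otimes\mu$. It has infinitesimal character $\lambda$. It carries the contravariant hermitian form, which extends the inner product of $V$ and for which $^*$ is the adjoint.

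For each root $\alpha$ of $\lie n$ choose a root vector $E_\alpha$ with $\mu([E_\alpha,E_\alpha^*])=(\mu,\alpha)$. Put
\[
 s_\alpha=\sqrt{(\mu,\alpha)}\in\RR\La t,\qquad e_\alpha=E_\alpha/s_\alpha,\qquad f_\alpha=e_\alpha^* .
\]
Each $s_\alpha$ has a pole. The pole order of $s_{\alpha+\beta}$ is the larger of those of $s_\alpha$ and $s_\beta$, and adding a root of $\lie l$ to $\alpha$ does not change $s_\alpha$. Therefore the $\CC[[t]]$-span $\lie L$ of $1$, the $e_\alpha$, the $f_\alpha$, and the $x-\mu(x)$ with $x\in\lie l$ is closed under commutators. Moreover
\[
 [e_\alpha,f_\beta]\equiv\delta_{\alpha\beta},\qquad[e_\alpha,e_\beta]\equiv[f_\alpha,f_\beta]\equiv0\pmod{t\lie L}.
\]

Let $\mathcal F=\CC[z_\alpha]\otimes V$. Identify $M$ with $\mathcal F\otimes\CC\La t$ by symmetrization, with $z_\alpha$ corresponding to $f_\alpha$, and denote the action by $\Psi$. By the Poincar\'e--Birkhoff--Witt theorem, $\lie L$ preserves $\mathcal F\otimes\CC[[t]]$. Modulo $t$, the elements $f_\alpha$ and $e_\alpha$ act as $z_\alpha$ and $\partial/\partial z_\alpha$. Let $\mathcal E$ be the algebra of differential operators on $\mathcal F$ with polynomial coefficients. With the adjoint for the Fock inner product $(\cdot,\cdot)$, for which $z_\alpha^*=\partial/\partial z_\alpha$, it is $^*$-isomorphic to $M_n(\W_d)$, where $d=\dim\lie n$.

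We have $\Psi(x)\in\mathcal E\La t$ for $x\in\lie k$. To see this, put $Y=\sum y_\alpha f_\alpha$ and write $x\,e^Yv=e^Y(e^{-\ad Y}x)v$ for $v\in V$. Since $\ad Y$ is nilpotent, the right-hand side arises from the generating function $e^Yv$ by a first order differential operator in $y$ with polynomial coefficients in $\End V$. Now $e^Yv$ corresponds to $e^{y\cdot z}v$, on which $y_\alpha$ and $\partial/\partial y_\alpha$ act as $\partial/\partial z_\alpha$ and $z_\alpha$.

The weight spaces of $M$ are finite-dimensional and orthogonal. So the contravariant form is $(\cdot,G\,\cdot)$, where $G=1+\sum_{k\ge1}t^kG_k$ with hermitian endomorphisms $G_k$ of $\mathcal F$. Contravariance reads
\[
 G\,\Psi(x)=\Psi(x^*)^*\,G .
\]
For $x=f_\alpha$, both $\Psi(x)$ and $\Psi(x^*)^*$ lie in $z_\alpha+t\mathcal E[[t]]$. Hence $[G_k,z_\alpha]$ lies in the algebra generated by $\mathcal E$ and $G_1,\dots,G_{k-1}$. An endomorphism of $\mathcal F$ whose commutators with all $z_\alpha$ are differential operators is itself one. By induction $G_k\in\mathcal E$ for all $k$. So $G^{\pm1/2}\in\mathcal E[[t]]$, and $x\mapsto G^{1/2}\Psi(x)G^{-1/2}$ is the required arc.
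\end{proof}

We also need some facts about $\lie{sl}_2$. Let $E,F,H$ be its standard basis, put $\Omega=(H+1)^2+4FE$, and let $S(c)$ be the quotient of the enveloping algebra by $\Omega-c$. The elements $E^aH^b$ and $F^{a+1}H^b$ with $a,b\in\NN_0$ form a basis of $S(c)$. Under the adjoint action, $S(c)$ is the direct sum of the simple modules with highest weight vectors $E^a$. So a quotient in which $E$ is nilpotent is finite-dimensional.

\begin{lemma}\label{lem:monomial}
If $\B$ is a simple algebra over the ground field, then every nonzero ideal of $\B\otimes S(c_1)\otimes\dots\otimes S(c_m)$ contains a monomial $E_1^{a_1}\cdots E_m^{a_m}$.
\end{lemma}
\begin{proof}
The ideal contains a highest weight vector $b\otimes E_1^{a_1}\cdots E_m^{a_m}$ with $b\ne0$, and $\B b\B=\B$.
\end{proof}

If $[\partial,z]=1$ and $z$ is invertible, then the classical formulas
\begin{equation}\label{eq:sl2}
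 E\mapsto\tfrac\I2z^2,\qquad F\mapsto\tfrac\I2\bigl(\partial^2+(\tfrac14-c)z^{-2}\bigr),\qquad H\mapsto z\partial+\tfrac12
\end{equation}
define a morphism on $S(c)$. For $z=t^{-1}+Q$, $\partial=\I P$ and hermitian $c$, the three images are antihermitian. This gives a $^*$-algebra morphism for the real form $\lie{sl}_2(\RR)$.

For the real Lie algebra $\lie{sl}_2(\CC)$ we have to consider $S(c)\otimes S(c^*)$, where the involution exchanges the factors. On the first factor use \eqref{eq:sl2} with $z=t^{-1}+Q_1+\I Q_2$ and $\partial=(\I P_1+P_2)/2$. These elements commute with $z^*$ and $\partial^*$, so taking adjoints defines the morphism on the second factor.

For $c\in\CC$, replacing $t^{-1}$ by $1$ in either case gives a local representation. It is injective by Lemma~\ref{lem:monomial}.

\subsection{Constructing orderings}

A form of $\lie{sl}_2$ over a function field can be compact at some orderings and noncompact at others. The following lemma will provide one ordering that is suitable for several such forms at once.

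Call a family $(a_n)$ of nonzero elements of a field \emph{strongly anisotropic} if a finite sum $\sum_l a_{n_l}f_l^2$, with repetitions allowed, vanishes only when all $f_l$ vanish. Let $v$ be a valuation with value group $\Gamma$, and let $\gamma\in\Gamma/2\Gamma$ be the class of the value of some member $a$. Write every member with value in $\gamma$ as $af^2u$, with $u$ a unit. The residues of these units form the \emph{residue family} of $\gamma$. It is well defined up to squares and a common factor.

The Br\"ocker--Prestel local-global principle (\cite{Br}, \cite[Thm.~8.12]{Pr}), combined with Hensel's lemma, says the following. \emph{If a finite strongly anisotropic family takes both signs at every ordering, then there is a nontrivial valuation with formally real residue field for which all its residue families are strongly anisotropic.}

\begin{lemma}\label{lem:box}
Let $L$ be a finitely generated extension of $\RR$. Let $p_1,\dots,p_r\in L[k]$ have degree at most $2$ and no zeros in $\NN_0$. Assume that the family
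\[
 N(n)=\prod_{i=1}^r\ \prod_{k=0}^{n_i-1}p_i(k),\qquad n\in\NN_0^r,
\]
is strongly anisotropic. Then for every $\ell$ there is an ordering of $L$ at which each $p_i$ is positive on $\ell$ consecutive integers.
\end{lemma}
\begin{proof}
A \emph{box} is a product of $r$ finite intervals in $\NN_0$. Let $v$ be a valuation that is trivial on $\RR$. Dividing $p_i$ by a coefficient of least value leaves a nonzero residue polynomial of degree at most $2$. So, by shrinking the sides of a box to about a third, we can arrange that $v(p_i(k))$ is constant on the $i$-th side for every $i$. Given an ordering of the residue field, we can also arrange that all $p_i(k)/p_i(k')$ with $k,k'$ in that side have positive residue.

Call a triple of such a valuation $v$, a box $B$ and a class $\gamma$ \emph{good} if the values $v(p_i(k))$ are constant in this sense, and if the residue family of $(N(n))_{n\in B}$ for $\gamma$ is nonempty and strongly anisotropic. The class of $v(N(n))$ then depends only on $n$ modulo $2$. So $\gamma$ occurs in every sub-box whose sides have at least two elements. The trivial valuation is good with any box.

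Suppose that the residue family of a good triple takes both signs at every ordering. Compose $v$ with the valuation of the residue field given by the Br\"ocker--Prestel principle. The latter is trivial on $\RR$, because its residue field is formally real. Shrink the box as above, and choose a class over $\gamma$ that occurs in it. This gives a new good triple, whose residue field has smaller transcendence degree over $\RR$. The process therefore stops after at most $\operatorname{trdeg}_\RR L$ steps.

Starting with a large enough box, we reach a good triple whose residue family has constant sign at some ordering of the residue field. After one more shrinking, the ratios $p_i(k)/p_i(k')$ have positive residue, and the sides still have at least $\ell+3$ elements.

Choose $n$ with $v(N(n))\in\gamma$ and $n+\{0,1\}^r\subseteq B$, and put $t_i=p_i(n_i)$. Every product $\prod_it_i^{e_i}$ with $e\in\{0,1\}^r$ equals $N(n+e)/N(n)$. If its value lies in $2\Gamma$, it is thus a square times a unit with positive residue. Select a maximal set of $t_i$ whose values are independent modulo $2\Gamma$. By the Baer--Krull theorem, $L$ has an ordering at which these $t_i$ and all units with positive residue are positive. Then all $t_i$ are positive, and so are all $p_i(k)$ on the sides of $B$.
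\end{proof}

\subsection{The semisimple case}

\begin{proposition}\label{prop:ss}
Let $(\A,K,\lie h)$ be admissible, with $\A$ prime and $\rad\lie h=\I K$. Then \textup{(A)} holds. Under the hypothesis of Theorem~\ref{thm:rep}, \textup{(L)} holds as well.
\end{proposition}
\begin{proof}
Write $\lie h=\I K\oplus\lie s$ with $\lie s$ semisimple. Apply Lemma~\ref{lem:ore} to the hermitian part of the image of the center of the enveloping algebra of $\lie s$. Replace $K$ by the resulting field of fractions, and $\lie s$ by its span. We may thus assume that this center acts by a character with values in $K[\I]$. Put $T=K\cap\Sigma(\A)$.

\emph{Step 1: the simple ideals.} Each simple ideal $\lie s'$ of $\lie s$ embeds into $\lie k\otimes K$ with $\lie k$ compact, or into $\lie{sl}_2(K[\I])$. In the first case it is compact at every ordering. In the second case it is either all of $\lie{sl}_2(K[\I])$, or it is $3$-dimensional with $\lie s'\otimes K[\I]\cong\lie{sl}_2(K[\I])$.

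In the $3$-dimensional case the involution is the adjoint for a hermitian form on $K[\I]^2$. Diagonalizing that form gives a standard basis and elements $u\in K^\times$, $c\in K$ with
\begin{equation}\label{eq:form}
 H^*=H,\qquad E^*=uF,\qquad E^*E=\tfrac u4\bigl(c-(H+1)^2\bigr).
\end{equation}
This Lie algebra becomes $\lie{su}(2)$ over $K(\sqrt u)$ and splits over $K(\sqrt{-u})$.

Suppose that $\lie s'\subseteq\lie{sl}_2(K[\I])$ generates a subalgebra of $\A$ that is finite-dimensional over $K$. Then $\lie s'$ has no nonzero $\ad$-nilpotent element, since such an element would be nilpotent and antihermitian in $\A$. So \eqref{eq:form} applies, with $c=m^2$ for an integer $m\ge2$. We have $2(E^*E+EE^*)=u(m^2-1-H^2)$, and $H$ is semisimple with integer eigenvalues of modulus at most $m-1$. Hence $u=g(H)(E^*E+EE^*)g(H)$ for a real polynomial $g$, so $u\in T$.

We can therefore write $\lie s=\lie s_0\oplus\lie s_1\oplus\dots\oplus\lie s_r$, where $\lie s_0$ is compact at every ordering containing $T$. Each $\lie s_i$ with $i\ge1$ is simple, embeds into $\lie{sl}_2(K[\I])$, and generates an infinite-dimensional algebra over $K$.

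\emph{Step 2: the algebra.} Let $\U_\chi$ and $\lie r$ refer to $\lie s_0$. By Lemma~\ref{lem:average}, $\lie s_0$ generates the simple algebra $\U_\chi/\lie r$. We claim that
\begin{equation}\label{eq:tensor}
 \A=\U_\chi/\lie r\otimes S(c_1)\otimes\dots\otimes S(c_m),
\end{equation}
with tensor products over $K[\I]$, and with one factor $S(c_j)$ for each simple ideal of $(\lie s_1\oplus\dots\oplus\lie s_r)\otimes K[\I]$. Otherwise a monomial in the $E_j$ vanishes in $\A$, by Lemma~\ref{lem:monomial}. The factors commute and $\A$ is prime, so some $E_j$ is nilpotent. Then the image of $S(c_j)$ and its adjoint are finite-dimensional, contrary to the choice of the $\lie s_i$.

\emph{Step 3: an ordering.} Number the ideals so that $\lie s_1,\dots,\lie s_q$ are the $3$-dimensional ones among $\lie s_1,\dots,\lie s_r$, with data $E_i,H_i,u_i,c_i$ as in \eqref{eq:form}. By \eqref{eq:tensor}, the $H_i$ are algebraically independent over $K$. Over $L=K(H_1,\dots,H_q)$ consider the polynomials
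\[
 p_i(k)=\tfrac{u_i}4\bigl(c_i-(H_i+2k+1)^2\bigr),
\]
together with finitely many constant polynomials from $T\setminus\{0\}$.

The members of the family in Lemma~\ref{lem:box} then have the form $\tau\,(E^n)^*E^n$, where $0\ne\tau\in T$ and $E^n=E_1^{n_1}\cdots E_q^{n_q}$. For a nonzero polynomial $f$ in the $H_i$ over $K$, we have $f^2(E^n)^*E^n=(E^nf)^*(E^nf)$ and $E^nf\ne0$. Since $\A$ is formally real, the family is strongly anisotropic.

If $p_i$ is positive on $\ell+1$ consecutive integers, then $u_i<0$ or $c_i>\ell^2$. Lemma~\ref{lem:box} and compactness thus give an ordering of $K$ containing $T$ such that, for every $i\le q$, either $u_i<0$ or $c_i$ is infinite.

At this ordering the trace of $\U_\chi$ is positive semidefinite by Lemma~\ref{lem:average}, and it stays so over the real closure. So Proposition~\ref{prop:quant} applies. Over a suitable finite extension $K'$ of $K$ inside the real closure we obtain the following description.
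\begin{itemize}
\item $\lie s_0$ becomes $\lie k\otimes K'$ with $\lie k$ compact. The coordinates of its infinitesimal character are positive integers or infinite elements of $K'$.
\item Each other $\lie s_i$ becomes $\lie{sl}_2(K')$, or $\lie{sl}_2(K'[\I])$, or $\lie{su}(2)\otimes K'$ with infinite infinitesimal character $\sqrt{c_i}\in K'$.
\end{itemize}

\emph{Step 4: property \textup{(A)}.} Embed $K'$ into $\RR\La{t^2}$ so that all these infinite elements remain infinite (Lemma~\ref{lem:curve}). Proposition~\ref{prop:hp} gives a $K'$-linear arc of $\U_\chi\otimes_KK'$. Its kernel is $\lie r\otimes_KK'$ by Lemma~\ref{lem:average}.

For each $i\ge1$, Proposition~\ref{prop:hp} or \eqref{eq:sl2} gives a $K'$-linear arc with $n=1$ of the corresponding factors of \eqref{eq:tensor}, and it kills no $E_j$. Using separate Weyl variables, we multiply all these arcs to an arc of $\A\otimes_KK'$. Since $\W_d\La t$ is a domain, no monomial in the $E_j$ is killed. So the arc is injective by Lemma~\ref{lem:monomial}.

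\emph{Step 5: property \textup{(L)}.} Now $\lie s$ embeds into $\lie{sl}_2(K)^k\oplus\lie{sl}_2(K[\I])$, so at most one of its simple ideals is not $\lie{sl}_2(K)$. Hence the description above contains at most one compact factor, and that factor is $\lie{su}(2)\otimes K'$. Let $\lambda$ be its infinitesimal character. It contributes $M_\lambda(K'[\I])$ to $\A\otimes_KK'$ if $\lambda\in\NN$, and $S(\lambda^2)$ if $\lambda$ is infinite.

Let $\B$ and $0\neq b\in\B$ be given, and use the product of the standard bases of the factors. Choose a finitely generated $\RR$-subalgebra $C\subseteq K'$ such that $C[\I]$ contains $\lambda$ (if present), the structure constants, the coordinates of the generators of $\B$, and the inverse of a nonzero coordinate of $b$. Then $\B\cap K\subseteq C$.

There is a morphism $C\to\RR$ by Tarski's principle. If $\lambda$ is infinite, Lemma~\ref{lem:curve} lets us send $\lambda$ to an integer $\ell$ greater than the degree of $b$. The specialization of $b$ is nonzero. Represent the noncompact factors by the injective local representations obtained from \eqref{eq:sl2}. Represent the compact factor by the irreducible unitary representation of $\lie{su}(2)$ of dimension $\lambda$ or $\ell$, respectively. In the latter case this representation is injective on the elements of $S(\ell^2)$ of degree less than $\ell$. So the tensor product of these representations does not kill $b$.
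\end{proof}

\subsection{Proof of the main theorems}\label{sec:completion}

\begin{proof}[Completion of Proof of Theorems~\ref{thm:arc} and~\ref{thm:rep}]
We show by induction on $\dim_K\lie h$ that every admissible triple has property (A), and also (L) under the hypothesis of Theorem~\ref{thm:rep}. The algebra $\A$ is Noetherian, and finitely many arcs can be combined into a block diagonal one. So by Lemma~\ref{lem:primes} we may assume that $\A$ is prime. If $\rad\lie h=\I K$, then Proposition~\ref{prop:ss} applies. Otherwise Proposition~\ref{prop:abelian} or Proposition~\ref{prop:heis} reduces the dimension.

Now let $I$ be a proper real ideal. Take $\A=\U^*(\lie g)/I$ and $K=\RR$, and let $\lie h$ be the sum of $\I\RR$ and the image of $\lie g$. This triple is admissible, and $\A$ is finitely generated. Properties (A) and (L) for $\B=\A$ are the two missing implications.
\end{proof}

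\section{Examples}\label{sec:examples}

\subsection{Compact Lie algebras of rank at least two}

\begin{proposition}\label{prop:norep}
Assume that $\lie g$ has a compact semisimple quotient $\lie k$ of rank at least $2$. Then $\U^*(\lie g)$ has a proper real ideal on which no $^*$-representation on a nonzero pre-Hilbert space vanishes.
\end{proposition}
\begin{proof}
We may assume $\lie g=\lie k$. Let $X_j$ be an orthonormal basis of $\I\lie k$ and $C=\sum_jX_j^2$, so that $C(\lambda)=|\lambda|^2-|\rho|^2$.

As the rank is at least $2$, there is a real homogeneous $W$-invariant $f$ of some even degree $2m$ that is algebraically independent of $|\lambda|^2$. Choose $\lambda_0$ in the open dominant chamber at which the differentials of these two polynomials are independent. For a suitable $\kappa\in\RR$, the hermitian central element $z=f-\kappa|\lambda|^{2m}$ vanishes at $\lambda_0$, and its derivative there in some direction $\xi$ is nonzero. Choose $\gamma>0$ different from the countably many values of $z^2C$ in finite-dimensional irreducible representations.

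By the implicit function theorem there is $s\in t\RR[[t]]$ with
\[
 z(\lambda_0+s\xi)\,\sqrt{|\lambda_0+s\xi|^2-t^2|\rho|^2}=\sqrt\gamma\;t^{2m+1}.
\]
Then $\lambda=(\lambda_0+s\xi)/t$ satisfies $(z^2C)(\lambda)=\gamma$, and all its coordinates are infinite. After substituting $t^2$ for $t$, Proposition~\ref{prop:hp} gives an arc. Its kernel is a proper real ideal containing $z^2C-\gamma$.

Suppose that $z^2C=\gamma$ in a nonzero $^*$-representation. The symmetric operators $Y_j=zX_j$ satisfy $\sum_jY_j^2=\gamma$, so they are bounded. Each $zY_j$ is a linear combination of commutators $[Y_k,Y_l]$. Hence $z=\gamma^{-1}\sum_j(zY_j)Y_j$ is bounded too.

In an irreducible representation of the $C^*$-algebra generated by the $Y_j$, the central element $z$ is a scalar. If this scalar were nonzero, the $Y_j/z$ would define a bounded irreducible representation of $\lie k$ with $z^2C=\gamma$. It would integrate to a compact group and so be finite-dimensional, contrary to the choice of $\gamma$. Thus $z$ acts as zero, which contradicts $z^2C=\gamma$.
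\end{proof}

Since $\lie{su}(2)\subseteq\lie{sl}_2(\CC)$, Theorem~\ref{thm:rep} now gives:

\begin{corollary}
Let $\lie g/\rad\lie g$ be compact. Then every formally real quotient of $\U^*(\lie g)$ has a faithful $^*$-representation if and only if $\lie g/\rad\lie g$ is $0$ or $\lie{su}(2)$.
\end{corollary}

\subsection{The Levi factor \texorpdfstring{$\lie{su}(2,1)$}{su(2,1)}}

The family $(1,-\eta,\varepsilon,\varepsilon\eta)$ over $\RR\La\varepsilon\La\eta$ is strongly anisotropic, but takes both signs at every ordering. This phenomenon is classical, and related examples for algebras with involution appear in \cite{KU}. We will realize this family in a module of $\lie u(2,1)$.

First we need a positivity property of arcs. Let $\DD$ be the skew field of Laurent series over the skew field of fractions of $\W_d$. Take the lowest power of $t$, and in its coefficient the lexicographically leading monomial. This defines a valuation $v\colon\DD^\times\to\ZZ^{2d+1}$ and a multiplicative leading coefficient $\lc\colon\DD^\times\to\CC^\times$, both compatible with the involution. Call a hermitian $a\in\DD^\times$ positive if $\lc(a)>0$. Every arc acts on a right vector space $\DD^n$, with the positive definite form $\langle\xi,\zeta\rangle=\sum_k\xi_k^*\zeta_k$.

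\begin{lemma}\label{lem:similar}
Let $b$ and $b'$ be hermitian endomorphisms of two subspaces of $\DD^n$, and let $cb=b'c$ for a linear bijection $c$. If $b'$ is positive definite, then so is $b$.
\end{lemma}
\begin{proof}
Let $s$ be a central variable and $\gamma\in\ZZ^{2d+1}$. Put $v_\gamma(\sum a_ks^k)=\min_k(v(a_k)+k\gamma)$. Let $\lc_\gamma(\sum a_ks^k)\in\CC[s]$ be the sum of the $\lc(a_k)s^k$ over those $k$ that attain the minimum. Then $v_\gamma$ extends to a valuation of $\DD(s)$, and $\lc_\gamma$ to a homomorphism $\DD(s)^\times\to\CC(s)^\times$. With the Dieudonn\'e determinant we obtain similarity invariants $\chi_\gamma=\lc_\gamma\det(s+b)$. It suffices to show that an invertible hermitian $b$ is positive definite if and only if no $\chi_\gamma$ has a positive real zero.

The values $v\langle\xi,\xi\rangle$ are even, so the subspace has an orthogonal basis whose squared lengths are units. Diagonalize the form $\langle\cdot,b\,\cdot\rangle$ by a change of basis over the valuation ring, with diagonal entries $b_i$. In the new basis, the Gram matrix $G$ of $\langle\cdot,\cdot\rangle$ has a positive definite residue matrix over $\CC$. Moreover $G(s+b)=sG+\operatorname{diag}(b_i)$.

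Divide the $i$-th row by an element of $\DD$ of value $\min(\gamma,v(b_i))$ and leading coefficient $1$, and pass to residues. Up to a nonzero constant this gives
\[
 \chi_\gamma=\det\bigl(sG'+\operatorname{diag}(\beta_i)\bigr).
\]
Here $G'$ is the residue of the principal submatrix of $G$ on the indices with $v(b_i)\ge\gamma$. The number $\beta_i$ is $\lc(b_i)$ if $v(b_i)=\gamma$, and $0$ otherwise. As $G'$ is positive definite, this polynomial has a positive zero exactly if some $\beta_i$ is negative.
\end{proof}

\begin{proposition}\label{prop:noarc}
For $\lie g=\lie u(2,1)\oplus\RR$ there is a proper real ideal of $\U^*(\lie g)$ on which no arc vanishes.
\end{proposition}
\begin{proof}
We have $\U^*(\lie g)=\U(\lie{gl}_3)[w]$, where $w$ and the $E_{kk}$ are hermitian, $E_{12}^*=E_{21}$, and $E_{23}^*=-E_{32}$.

\emph{The ideal.} Let $L=\RR\La\varepsilon\La\eta$ and $f(l)=(l-3)(l+1)(l-1-\varepsilon)$. Let $M$ be the $L[\I]$-vector space with basis $[x,j,y]$, where $x\in\eta^{-1}+\ZZ$, $j\in\{0,1,2,3\}$ and $y\in2\eta^{-1}+\ZZ$. Let $E_{11}$, $E_{22}$, $E_{33}$ act diagonally by $x$, $\;j+y+1-x$, $\;\varepsilon+5-j-y$. Let $w$ act by $\varepsilon^{-1}\sqrt{1-4\varepsilon^2}$, and put
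\begin{align*}
 E_{12}[x,j,y]&=-(x-j)(x-y)\,[x+1,j,y],\qquad E_{21}[x,j,y]=[x-1,j,y],\\
 E_{23}[x,j,y]&=-\frac{f(j)}{j-y}\,[x,j+1,y]-\frac{f(y)}{y-j}\,[x,j,y+1],\\
 E_{32}[x,j,y]&=\frac{j-x}{j-y}\,[x,j-1,y]+\frac{y-x}{y-j}\,[x,j,y-1].
\end{align*}
Terms with $j$ out of range are dropped.

These are the Gelfand--Tsetlin formulas \cite[Thm.~2.3]{Mo} for the shifted top row $(l_1,l_2,l_3)=(3,-1,1+\varepsilon)$. They define a module when $j$ runs through $\ZZ$, because the commutation relations are identities of rational functions. As $f(3)=f(-1)=0$, our $M$ is a subquotient of that module. Let $I$ be the annihilator of $M$.

Declare the basis orthogonal, with squared lengths $N(x,j,y)\in L^\times$. The involution is the adjoint for this form exactly if raising $x$, $j$ or $y$ by one multiplies $N$ by
\[
 \frac{-1}{(x-j)(x-y)},\qquad\frac{(j+1-x)(j-y)}{f(j)(j+1-y)},\qquad\frac{(y+1-x)(y-j)}{f(y)(y+1-j)},
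\]
respectively. Any two of these steps give the same factor in either order, so such an $N$ exists. The first and third factors are squares in $L$. Up to squares, the second is $-\eta$, $-\varepsilon\eta$, $\eta$ for $j=0,1,2$. So we can take $N$ to be $1,-\eta,\varepsilon,\varepsilon\eta$ for $j=0,1,2,3$, up to squares. This family is strongly anisotropic, since its members have distinct values modulo $2$. Hence $I$ is a proper real ideal.

\emph{Invertible elements.} Suppose that an arc vanishes on $I$, and let it act on $V=\DD^n$. We also write $\varepsilon$ for $E_{11}+E_{22}+E_{33}-6$. On $V$ we have
\begin{equation}\label{eq:eps}
 (w^2+4)\varepsilon^2=1,\qquad\varepsilon^2-1=-(w^2+3)\varepsilon^2 .
\end{equation}
In particular $\varepsilon$ and $\varepsilon\pm1$ are invertible.

Let $h$ be one of $E_{11},E_{22},E_{33},E_{11}+E_{22}$. We claim that $h$ has no integer eigenvalue on $V$. Otherwise the eigenspaces for the finitely many integer eigenvalues span a nonzero submodule, on which some root vector is nilpotent. The annihilator of this submodule is invariant under inner automorphisms. So it contains powers of the elements of a basis of $\lie{sl}_3$, and $\lie{sl}_3$ acts locally finitely there. The Casimir element $\sum_{a<b}(l_a-l_b)^2=24+2\varepsilon^2$ then has an integer eigenvalue. This is impossible by \eqref{eq:eps}, as $w^2$ is positive semidefinite.

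The elements $h+k$, $k\in\ZZ$, generate an Ore set that acts invertibly on $M$ and on $V$. So identities with these denominators hold on $V$ as soon as they hold on $M$.

\emph{The contradiction.} The center of $\U(\lie{gl}_2)$ contains hermitian elements $C_k$ that act on $M$ by $(j-k)(y-k)$. The elements
\[
 e_j=\prod_{k\in\{0,1,2,3\}\setminus\{j\}}\frac{C_k}{(j-k)(E_{11}+E_{22}-1-j-k)}
\]
are the projections of $M$ onto the four values of $j$. They split $V$ into orthogonal subspaces $V_j$. From now on $x$ and $y$ denote the hermitian operators $E_{11}$ and $E_{11}+E_{22}-1-\sum_jje_j$.

For $j=0,1,2$, the map $B_j=e_{j+1}E_{23}e_j$ commutes with $x$, $y$ and $\varepsilon$, and
\[
 B_j^*B_j=\beta_je_j,\qquad B_jB_j^*=\beta_je_{j+1},\qquad\text{where }\ \beta_j=\frac{f(j)(j+1-x)}{(y-j)(y-j-1)} .
\]
All factors of $\beta_j$ are invertible, so $B_j\colon V_j\to V_{j+1}$ is bijective. In particular $V_0\neq0$.

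The operator $\beta_2$ is positive definite on $V_2$. By Lemma~\ref{lem:similar}, applied with $B_1$, it is positive definite on $V_1$. Hence $\beta_0\beta_2=B_0^*\beta_2B_0$ is positive definite on $V_0$. Put $p(x)=(x-1)(x-3)$ and $q(y)=y(y-1)(y-2)(y-3)$. Since $\beta_0\beta_2=9(\varepsilon^2-1)p(x)/q(y)$, the operator $(\varepsilon^2-1)p(x)q(y)$ is positive definite on $V_0$.

On $V_0$ we have $E_{21}E_{12}=-x(x-y)$ and $e_0E_{32}e_0E_{23}=-f(y)(y+1-x)/(y(y+1))$. So $E_{21}$ and $e_0E_{32}e_0$ are automorphisms of $V_0$. Conjugation by them shifts $x$ and $y$, respectively, by one. By Lemma~\ref{lem:similar}, every integer shift of $(\varepsilon^2-1)p(x)q(y)$ is positive definite, and hence so is
\[
 (\varepsilon^2-1)\bigl(p(x+3)+p(x-3)\bigr)\bigl(q(y+3)+q(y-3)\bigr).
\]
The last two factors are polynomials that are positive on $\RR$, so they are hermitian squares. By \eqref{eq:eps} the product is negative semidefinite, a contradiction.
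\end{proof}

\begin{thebibliography}{99}\footnotesize
\bibitem{BW} M.~Bordemann, S.~Waldmann, \emph{Formal GNS construction and states in deformation quantization}, Comm. Math. Phys. 195 (1998).
\bibitem{Br} L.~Br\"ocker, \emph{Zur Theorie der quadratischen Formen \"uber formal reellen K\"orpern}, Math. Ann. 210 (1974).
\bibitem{Ci} J.~Cimpri\v c, \emph{Real algebraic geometry for matrices over commutative rings}, J. Algebra 359 (2012).
\bibitem{CHMN} J.~Cimpri\v c, J.~W.~Helton, S.~McCullough, C.~Nelson, \emph{Real Nullstellens\"atze and $*$-ideals in $*$-algebras}, arXiv:1302.4722.
\bibitem{Co} N.~Conze, \emph{Alg\`ebres d'op\'erateurs diff\'erentiels et quotients des alg\`ebres enveloppantes}, Bull. Soc. Math. France 102 (1974).
\bibitem{Di} J.~Dixmier, \emph{Enveloping Algebras}, Graduate Studies in Mathematics 11, AMS, 1996.
\bibitem{HP} T.~Holstein, H.~Primakoff, \emph{Field dependence of the intrinsic domain magnetization of a ferromagnet}, Phys. Rev. 58 (1940).
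\bibitem{Hu} J.~E.~Humphreys, \emph{Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$}, Graduate Studies in Mathematics 94, AMS, 2008.
\bibitem{KU} I.~Klep, T.~Unger, \emph{The Procesi--Schacher conjecture and Hilbert's 17th problem for algebras with involution}, arXiv:0810.5254.
\bibitem{Mo} A.~I.~Molev, \emph{Gelfand--Tsetlin bases for classical Lie algebras}, arXiv:math/0211289.
\bibitem{Pr} A.~Prestel, \emph{Lectures on Formally Real Fields}, Lecture Notes in Mathematics 1093, Springer, 1984.
\bibitem{PS} C.~Procesi, M.~Schacher, \emph{A non-commutative real Nullstellensatz and Hilbert's 17th problem}, Ann. of Math. 104 (1976).
\bibitem{Ri} J.-J.~Risler, \emph{Une caract\'erisation des id\'eaux des vari\'et\'es alg\'ebriques r\'eelles}, C. R. Acad. Sci. Paris 271 (1970).
\bibitem{Ro} D.~J.~Rowe, \emph{Vector coherent state representations and their inner products}, arXiv:1207.0126.
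\bibitem{SS1} P.~Schmitt, M.~Sch\"otz, \emph{Real Nullstellensatz for $2$-step nilpotent Lie algebras}, arXiv:2403.06773.
\bibitem{SS2} P.~Schmitt, M.~Sch\"otz, \emph{Real Nullstellensatz for nilpotent Lie algebras}, arXiv:2610.28113.
\end{thebibliography}

\end{document}
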